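\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\del}{\partial}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\alg}{\operatorname{alg}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newenvironment{rems}{\par\vspace{3mm}\noindent{\bf Remarks.}}{\par\vspace{3mm}}

\title[Polishchuk's relations via Taylor's formula]
{Polishchuk's relations between tautological cycles on Jacobians via Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Polishchuk's universal algebraic equivalences on the
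Jacobian $J$ of a curve $C$. Translate a relation by $t$ times a variable point
of $C$ and integrate over $C$. Polishchuk's differential operator is then the
quadratic term of the Taylor expansion in $t$. The explicit form of the
relations follows from a double count of forests. The proof needs neither the
Fourier transform nor the Hurwitz identity.
\end{abstract}
\maketitle

\bigskip

\centerline{\sc Introduction}

\medskip

Fix a smooth projective complex curve $C$ of genus $g\ge 2$ and a point
$o\in C$, and let $J$ be the Jacobian. For a smooth projective variety $X$ we
write $A(X)=\CH(X)_{\Q}/(\alg)$ for the ring of cycles with rational
coefficients modulo algebraic equivalence. Let $\si_d:\Sym^dC\to J$ send a
divisor $Z$ to $\OO_C(Z-do)$, and for $0\le i\le g$ let $w_i\in A^i(J)$ be the
class of the image of $\si_{g-i}$. The {\it tautological ring}, studied by
Beauville in \cite{B}, is generated by the $w_i$. It is also generated by the
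classes $p_n\in A^n(J)$ defined by
\begin{equation}\label{pdef}
\log(1+w_1+\ldots+w_g)=\sum_{n\ge 1}(-1)^n(n-1)!\,p_n.
\end{equation}
These are the classes $p_n=-N^n(w)$ of \cite{P1}; thus $p_1=-w_1$ and
$p_2=w_2-w_1^2/2$.

We grade $\Q[x_1,x_2,\ldots]$ by $\deg x_n=n$, put $\del_n=\del/\del x_n$, and
abbreviate $F(p_1,p_2,\ldots)$ to $F(p)$. Divided powers are written
$x^{[n]}=x^n/n!$, with $x^{[n]}=0$ for $n<0$. The purpose of this paper is to
give a simpler proof of the main theorem of \cite{P1}.

\begin{thm}[Polishchuk]\label{mainthm}
(i) Put
$$D=-g\del_1+\frac12\sum_{m,n\ge 1}\binom{m+n}{m}x_{m+n-1}\del_m\del_n.$$
If $M\ne x_1^g$ is a monomial of degree $g$, then $(D^dM)(p)=0$ in $A^{g-d}(J)$
for all $d\ge 0$.

\noindent
(ii) Let $k\ge 1$ and $n_1,\ldots,n_k\ge 2$, and put $N=n_1+\ldots+n_k$. For a
nonempty subset $I$ of $[1,k]=\{1,\ldots,k\}$ put
$$n(I)=\sum_{i\in I}n_i,\qquad b(I)=\frac{n(I)!}{\prod_{i\in I}n_i!},\qquad
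d(I)=n(I)-|I|+1.$$
Then for $0\le d\le k-1$ the polynomial
\begin{equation}\label{Rdef}
R_d=\sum_{[1,k]=I_1\sqcup\ldots\sqcup I_m}\binom{m-1}{d+m-k}\,
x_1^{[g-d-m+k-N]}\prod_{j=1}^m b(I_j)\,x_{d(I_j)}
\end{equation}
satisfies $R_d(p)=0$ in $A^{g-d}(J)$. The sum runs over unordered partitions
into nonempty subsets; only those with $k-d\le m\le g-d+k-N$ contribute. Up to
nonzero scalars, the nonzero polynomials in (i) and in (ii) are the same.
\end{thm}

The substance of (i) is that $D$ takes relations to relations. The proof in
\cite{P1} identifies $D$ with the conjugate of multiplication by $p_1$ under the
Fourier transform of Chow groups. Following \cite{B}, one intersects the theta
divisor with Pontryagin products $[n_1]_*C*\ldots*[n_k]_*C$, using the theorem
of the cube. The answer is carried over by the Fourier transform, and $D$ is
read off from a generating function in $k$ variables. Part (ii) is derived there
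from a reordering formula for the powers of $D$ and a reduction to an identity
of Hurwitz. A second derivation of $D$ is given in \cite{P2}. It is valid modulo
rational equivalence and goes through an action of a Lie algebra of Hamiltonian
vector fields on $\CH(J)_{\Q}$. Extensions to larger rings and to families of
curves are found in \cite{Mo}, \cite{P3} and \cite{Y}.

We obtain $D$ from one pull-back and one push-forward. Let $\pi:C\times J\to J$
be the projection, and for $t\in\Z$ consider the morphism
$$a_t:C\times J\to J,\qquad (z,L)\mapsto L(tz-to).$$

\begin{thm}\label{taylorthm}
For every $F\in\Q[x_1,x_2,\ldots]$ the class $\pi_*a_t^*F(p)$ is a polynomial in
$t$ with coefficients in $A(J)$. The coefficient of $t^2$ is $(DF)(p)$.
\end{thm}

The gain comes from the fact that $a_t^*$ is a ring homomorphism. It suffices to
compute it on a single generator $p_n$, and Taylor's formula then handles all
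products. No use is made of the Fourier transform, the Beauville decomposition,
the Pontryagin product or the $\mathfrak{sl}_2$-action. Apart from basic
intersection theory and the seesaw principle, we quote only
Grothendieck--Riemann--Roch, the classical description of the maps $\si_d$, and
Poincar\'e's formula.

Theorems \ref{taylorthm} and \ref{mainthm}(i) are proved in Section
\ref{transsec}. Part (ii) is proved in Section \ref{formalsec} by an induction
on $d$, which quotes no combinatorial identity beyond Pascal's rule.

\begin{rems} 1. Several ingredients are borrowed. Lemma \ref{picardlem} is due
to Mattuck \cite{Ma} and Beauville (\cite{B}, Proposition 2.3); we include the
proof. The divisor $\de$ of Section \ref{transsec} and the device of varying an
integer multiple of the curve appear in \cite{B}, \cite{P1} and \cite{P2}. The
double count in Section \ref{formalsec} is adapted from Pitman's proof of
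Cayley's formula \cite{Pi}.

\noindent
2. The operator $\pi_*a_t^*$ is the Pontryagin product with $[-t]_*[C]$, so its
quadratic term is the operator already used in \cite{P1} and \cite{P2}. Our
contribution is the direct way of computing it. A general result on
differential operators relating the two products on an abelian variety is proved
in \cite{P4}. Our computation is similar in spirit to that of Hecke operators on
tautological classes of moduli spaces of sheaves, as in \cite{HMMS}.
\end{rems}

\noindent
{\it Notation.} For $n\ge 0$ we set $\binom{n}{q}=0$ unless $0\le q\le n$. We
also set $p_0=0$. A class on $J$ and its pull-back under $\pi$ are denoted by
the same symbol. Products, pull-backs and push-forwards respect algebraic
equivalence (\cite{F}, 10.3), and all computations with cycles take place in the
rings $A(X)$.

\section{The Picard bundle: a reminder}

Let $\LL$ be the Poincar\'e bundle on $C\times J$. It restricts to $L$ on
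$C\times\{L\}$ and is trivial on $\{o\}\times J$. The classes $\ell=c_1(\LL)$
and $\eta=[\{o\}\times J]$ therefore satisfy
\begin{equation}\label{etaeq}
\eta\ell=0,\qquad \eta^2=0,\qquad \pi_*\eta=1.
\end{equation}

\begin{lem}\label{picardlem}
For all $n\ge 0$ one has $p_n=\pi_*\ell^{[n+1]}$.
\end{lem}

\begin{proof}
For $n=0$ this says that $\LL$ has degree $0$ on the fibres of $\pi$. For
$n\ge 1$ we show that both sides equal $\ch_n(E)$, where $E$ is the vector
bundle of rank $g$ obtained by pushing forward $\LL\otimes\OO_C((2g-1)o)$ to $J$.

Modulo algebraic equivalence the relative Todd class of $\pi$ is $1-(g-1)\eta$.
By Grothendieck--Riemann--Roch and \eqref{etaeq},
$$\ch(E)=\pi_*\bigl(e^{\ell}(1+g\eta)\bigr)=g+\pi_*e^{\ell}.$$
Hence $\ch_n(E)=\pi_*\ell^{[n+1]}$.

Next, $\si_{2g-1}:\Sym^{2g-1}C\to J$ is the bundle of lines in $E$, and
$\xi=c_1(\OO(1))$ is the class of the divisor $o+\Sym^{2g-2}C$ (\cite{ACGH},
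Ch.~VII, \S 2). Moving $o$ to $j$ distinct points gives $j$ divisors that meet
transversally, so $\xi^j$ is the class of $jo+\Sym^{2g-1-j}C$. Since $\si_{g-i}$
is birational onto its image, the Segre classes of $E$ are
$$s_i(E)=(\si_{2g-1})_*\,\xi^{g-1+i}=w_i.$$
Thus $1+w_1+\ldots+w_g=c(E)^{-1}$. Comparing \eqref{pdef} with
$\log c(E)=\sum_{n\ge1}(-1)^{n-1}(n-1)!\ch_n(E)$ gives $\ch_n(E)=p_n$.
\end{proof}

\section{Translation along the curve}\label{transsec}

\subsection{}
For $n\ge 1$ put $u_n=\ell^{[n]}-\eta p_{n-1}\in A^n(C\times J)$.

\begin{lem}\label{translem}
One has
$$a_t^*p_1=p_1+tu_1-gt^2\eta,\qquad a_t^*p_n=p_n+tu_n\quad(n\ge 2).$$
\end{lem}

\begin{proof}
Write $(y,z,L)$ for a point of $C\times C\times J$. Let $\rho$ be the projection
to $(z,L)$, and let $\ell_y$ be the pull-back of $\ell$ under the projection to
$(y,L)$. Consider the divisor
$$\de=[y=z]-[y=o]-[z=o].$$
By the seesaw principle,
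$$(\id_C\times a_t)^*\ell=\ell_y+t\de.$$
Indeed, the line bundles on both sides restrict to $L(tz-to)$ on the fibre of
$\rho$ over $(z,L)$, and both are trivial on the section $y=o$.

The divisor $\de$ is pulled back from the surface $C\times C$, where its
self-intersection number is $(2-2g)-2-2+2=-2g$. Hence $\de^2=-2g\,[y=z=o]$ and
$\de^3=0$. Lemma \ref{picardlem} and base change now give
\begin{align*}
a_t^*p_n&=\rho_*(\ell_y+t\de)^{[n+1]}\\
&=\rho_*\ell_y^{[n+1]}+t\,\rho_*\bigl(\de\,\ell_y^{[n]}\bigr)
-gt^2\rho_*\bigl([y=z=o]\,\ell_y^{[n-1]}\bigr).
\end{align*}
The first push-forward is $p_n$. For the other two, note that $\ell_y$ restricts
to zero on $y=o$ and that $[z=o]=\rho^*\eta$. In the second push-forward the
three terms of $\de$ therefore contribute $\ell^{[n]}$, $0$ and $-\eta p_{n-1}$.
The third push-forward is $\eta$ for $n=1$ and $0$ for $n\ge 2$.
\end{proof}

\subsection{Proof of Theorem \ref{taylorthm}}

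By Lemma \ref{translem},
$$a_t^*F(p)=F(p_1+tu_1-gt^2\eta,\ p_2+tu_2,\ p_3+tu_3,\ \ldots).$$
This is a polynomial in $t$. By Taylor's formula its coefficient of $t^2$ is
$$-g\eta\,(\del_1F)(p)+\frac12\sum_{m,n\ge 1}u_mu_n\,(\del_m\del_nF)(p).$$
We have $\pi_*\eta=1$, and by \eqref{etaeq} and Lemma \ref{picardlem},
$$\pi_*(u_mu_n)=\pi_*\bigl(\ell^{[m]}\ell^{[n]}\bigr)=\binom{m+n}{m}p_{m+n-1}.$$
By the projection formula, $\pi_*$ takes the above coefficient to $(DF)(p)$.
\qed

\subsection{Proof of Theorem \ref{mainthm}(i)}

Suppose that $F(p)=0$. Then the polynomial $\pi_*a_t^*F(p)$ vanishes at every
integer $t$. Its coefficients lie in a $\Q$-vector space, so they are all zero.
In particular $(DF)(p)=0$.

It is therefore enough to show that $M(p)=0$. Poincar\'e's formula
(\cite{ACGH}, Ch.~I, \S 5) says that $1+w_1+\ldots+w_g=e^{w_1}$ in cohomology.
By \eqref{pdef}, each $p_n$ with $n\ge 2$ is then homologically trivial. As
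$M\ne x_1^g$, the $0$-cycle $M(p)$ has such a factor. So it has degree $0$ and is
algebraically equivalent to zero.
\qed

\section{Explicit form of the relations}\label{formalsec}

In this section we work in $\Q[x_1,x_2,\ldots]$, with $k\ge 1$ and
$n_1,\ldots,n_k\ge 2$ fixed.

\subsection{}
As in \cite{P1}, we split off the terms of $D$ that involve $\del_1$:
\begin{equation}\label{Dsplit}
D=\Bigl(x_1\del_1+\sum_{n\ge 2}(n+1)x_n\del_n-g\Bigr)\del_1+\De,
\end{equation}
where $\De=\frac12\sum_{m,n\ge 2}\binom{m+n}{m}x_{m+n-1}\del_m\del_n$. In the
variables $X_n=n!\,x_n$ one has, for $e_1,\ldots,e_m\ge 2$,
\begin{equation}\label{mergeeq}
\De(X_{e_1}\ldots X_{e_m})=
\sum_{i<j}(e_i+e_j)\,X_{e_i+e_j-1}\prod_{l\ne i,j}X_{e_l}.
\end{equation}
Put $Q_0=0$, and for $1\le m\le k$ put
$$Q_m=\sum_{[1,k]=I_1\sqcup\ldots\sqcup I_m}\ \prod_{j=1}^m b(I_j)\,x_{d(I_j)},$$
the sum being over unordered partitions into exactly $m$ nonempty subsets.

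\begin{lem}\label{forestlem}
For $1\le m\le k$ one has $\De Q_m=(k-m+1)Q_{m-1}$.
\end{lem}

\begin{proof}
View $i\in[1,k]$ as a vertex carrying $n_i$ distinguishable slots. A {\it forest}
on $I\subset[1,k]$ is a set of arrows, each going from a vertex in $I$ to a slot
of a vertex in $I$, with three properties: at most one arrow leaves each vertex,
at most one arrow ends in each slot, and there are no loops or oriented cycles.
Each connected component, or {\it tree}, has a unique vertex with no outgoing
arrow, its root. A tree with vertex set $I$ has $|I|-1$ arrows and $d(I)\ge 2$
free slots. To enlarge a forest by one arrow, one chooses a free slot and the
root of a tree not containing that slot. Every forest with $j+1$ arrows arises
in this way exactly $j+1$ times.

Let $s=|I|$, and let $f_j$ be the number of forests on $I$ with $j$ arrows. Such
a forest has $n(I)-j$ free slots and $s-j$ trees, so
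$$(j+1)f_{j+1}=(n(I)-j)(s-1-j)f_j.$$
As $f_0=1$, the number of trees with vertex set $I$ is $f_{s-1}=n(I)!/d(I)!$.

Give a forest the weight $X_{e_1}\ldots X_{e_m}$, where $e_1,\ldots,e_m$ are the
numbers of free slots of its trees. By the count just made, the forests on
$[1,k]$ with $m$ trees have total weight $n_1!\ldots n_k!\,Q_m$. The $i$-th and
$j$-th trees can be joined by an arrow in $e_i+e_j$ ways, and the resulting tree
has $e_i+e_j-1$ free slots. So by \eqref{mergeeq}, $\De$ takes the weight of a
forest to the sum of the weights of its enlargements by one arrow. Now sum over
all forests on $[1,k]$ with $m$ trees. Each forest with $m-1$ trees has $k-m+1$
arrows, and hence is obtained $k-m+1$ times.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}(ii)}

Define $R_d$ by \eqref{Rdef} for all $d\ge 0$. Thus
$$R_d=\sum_{m=1}^k\binom{m-1}{d+m-k}T_{d,m},\qquad\text{where}\quad
T_{d,m}=x_1^{[g-d-m+k-N]}Q_m.$$
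We claim that
\begin{equation}\label{powereq}
D^d\bigl(x_1^{[g-N]}x_{n_1}\ldots x_{n_k}\bigr)=d!\,R_d.
\end{equation}
For $d=0$ only $m=k$ contributes, and the claim is clear. So we have to show
that $DR_d=(d+1)R_{d+1}$.

We have $\del_1T_{d,m}=T_{d+1,m}$. Every monomial of $T_{d+1,m}$ has degree
$g-d-1$ and has exactly $m$ factors other than $x_1$. The operator in parentheses
in \eqref{Dsplit} therefore multiplies it by $(g-d-1)+m-g$. Together with Lemma
\ref{forestlem} this gives
$$DT_{d,m}=(m-d-1)T_{d+1,m}+(k-m+1)T_{d+1,m-1}.$$
Put $q=d+m-k$. Collecting the terms $T_{d+1,m}$ in $DR_d$ and using Pascal's
rule, we get the coefficient
\begin{align*}
&(m-d-1)\binom{m-1}{q}+(k-m)\binom{m}{q+1}\\
&\qquad=(m-1-q)\binom{m-1}{q}+(k-m)\binom{m-1}{q+1}\\
&\qquad=(q+1+k-m)\binom{m-1}{q+1}=(d+1)\binom{m-1}{q+1}.
\end{align*}
This proves \eqref{powereq}.

If $N>g$, then $R_d=0$ by \eqref{powereq}. If $d\ge k$, then $R_d=0$ because
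$d+m-k>m-1$. Finally, the monomials of degree $g$ other than $x_1^g$ are exactly
the monomials $x_1^{g-N}x_{n_1}\ldots x_{n_k}$ with $k\ge 1$, $n_i\ge 2$ and
$N\le g$. Hence \eqref{powereq} identifies the nonzero polynomials in (i) with
those in (ii), up to nonzero scalars. In particular, $R_d(p)=0$ by part (i).
\qed

\end{document}
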